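\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{obs}{\sc Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Sturm and Markov theorems for minimal energy points]{Sturm and Markov theorems for minimal energy points on intervals and circular arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gaps between the $N$ points of minimal Riesz $s$-energy on an interval ($s>-1$), or on a circular arc too short to contain a regular $N$-gon ($s\geq0$), shrink strictly from the midpoint to the endpoints. We also show that every point not at the midpoint or at an endpoint moves strictly towards the midpoint as $s$ increases. Both facts follow from analogues, for completely monotone interactions, of Sturm's convexity theorem and of Markov's theorem on the variation of zeros.
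\end{abstract}
\maketitle

\section{Introduction}

In 1885, T. J. Stieltjes found that the zeros of a Jacobi polynomial are the equilibrium positions of unit charges that repel each other according to the logarithmic law, between two fixed charges at $\pm1$ (see \cite[Section 6.7]{Sz}). The logarithm is one member of the family of Riesz kernels
\begin{equation}\label{riesz}
f_s(r)=\frac{r^{-s}}{s}\quad(s\neq0),\qquad f_0(r)=-\log r .
\end{equation}
For every $s>-1$, exactly one system of points $x_1(s)<\dots<x_N(s)$ in $[-1,1]$ minimizes $\sum_{i<j}f_s(x_j-x_i)$. For $s=0$ these are the zeros of $y=(1-x^2)P_{N-1}'(x)$, where $P_{N-1}$ is the Legendre polynomial. Since
$$
y''+\frac{N(N-1)}{1-x^2}\,y=0,
$$
Sturm's convexity theorem shows that the gaps between them decrease towards the endpoints (see \cite{JT,Sz}). As $s\to\infty$ the points become equally spaced. For other values of $s$ neither a formula nor a differential equation is available, and one is left with two questions:
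\begin{quote}
{\em Do the gaps decrease from the midpoint to the endpoints for every $s$ and $N$? Is each point $x_i(s)$ a monotone function of $s$?}
\end{quote}
For zeros of orthogonal polynomials, questions of the second kind are answered by Markov's theorem (see \cite{M} and \cite[Theorem 6.12.1]{Sz}). Here there is no weight function, and the parameter enters through the interaction.

Most of what is known about these points concerns the limit $N\to\infty$; the book \cite{BHS} is a general reference. Their limit distribution is given by potential theory for $0\leq s<1$ \cite{La}. It is uniform for $s\geq1$, by a theorem of Mart\'inez-Finkelshtein, Maymeskul, Rakhmanov and Saff \cite{MMRS}. The crowding near the endpoints was computed numerically by Griffiths and Li \cite{GL} for $s=1$, the case of charges on a needle, and the boundary layer for $s>1$ was analysed by Hall, Hudson and van Meurs \cite{HHM}. Exact results on shape exist for some related problems. Schied and Strehle \cite{SS} proved that the optimal densities of certain continuous energies with completely monotone kernels are U-shaped. B\'alint \cite{Ba} proved that the gaps between the critical points of a polynomial with equally spaced zeros increase outwards, and this was recently extended to higher derivatives \cite[Section 3]{Eh}. None of these results decides the questions above. As far as we know, the first has been open for $s\neq0$, and the second on every range of $s$.

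In Section \ref{main} we answer both questions affirmatively, for every $N$, for a large class of interactions, and on circular arcs as well as intervals. The role of Markov's weight is played by the second derivative $\omega$ of the kernel. We write the force on a point as the integral of $\omega$ against a function that changes sign at most once. We can then use Markov's device of subtracting from a monotone factor its value at the change of sign (see \cite{M}, and \cite[Theorem 3.1]{C} for a form of this device on the unit circle). The sign pattern depends on the monotonicity of the gaps, which is itself to be proved. We therefore minimize the energy under this monotonicity as a constraint, and use the same device to show that the constraint is inactive. Section \ref{pre} collects the definitions and basic facts, and Section \ref{examples} treats the Riesz and screened Coulomb kernels.

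\section{Preliminaries}\label{pre}

Fix an integer $N\geq4$, a number $a>0$, and $T\in(0,\infty]$ such that
\begin{equation}\label{short}
\frac{2a}{N-1}<\frac{T}{N}.
\end{equation}
If $T=\infty$, we regard $[-a,a]$ as an interval of the real line, and all terms containing $T-r$ or $T-\ell$ below are to be omitted. If $T<\infty$, we regard it as an arc of a circle of length $T$. Then \eqref{short} says that the arc does not contain the vertices of a regular $N$-gon. Set
$$
k(u,r)=e^{-ur}+e^{-u(T-r)}\qquad(u>0,\ 0<r<T).
$$
For a kernel $f\in C^2(0,T)$ write $F=-f'$ and $\omega=f''$. We call $f$ \emph{admissible} if, for some nonnegative measure $\nu$ on $(0,\infty)$,
\begin{equation}\label{adm}
\omega(r)=\int k(u,r)\dd\nu(u),\qquad \lim_{r\to T/2}F(r)=0,\qquad \lim_{r\to0+}F(r)=\infty .
\end{equation}
For $T=\infty$ this means, by Bernstein's theorem, that the force $F$ is completely monotone, is unbounded at the origin, and vanishes at infinity. In all cases $\omega$ is positive, and it is strictly decreasing on $(0,T/2)$. If $T<\infty$, then $\omega(T-r)=\omega(r)$ and $F(T-r)=-F(r)$. The last condition in \eqref{adm} shows that $\nu$ is not concentrated at one point.

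We need one more consequence of \eqref{adm}. For $0<g<T/2$,
\begin{equation}\label{q}
q_g(r)=\frac{\omega(r-g)+\omega(r+g)}{\omega(r)}\quad\text{exceeds $2$ and strictly decreases on $(g,T/2)$.}
\end{equation}
The first assertion follows from $k(u,r-g)+k(u,r+g)=2\cosh(ug)\,k(u,r)$. For $g<r<r'<T/2$, the same identity shows that $\omega(r)\omega(r')\big(q_g(r)-q_g(r')\big)$ equals
$$
\iint\big(\cosh(ug)-\cosh(vg)\big)\big(k(u,r)k(v,r')-k(u,r')k(v,r)\big)\dd\nu(u)\dd\nu(v).
$$
The quotient $k(u,r)/k(u,r')$ is $e^{u(r'-r)}$ if $T=\infty$, and
$$
\frac{\cosh(u(T/2-r))}{\cosh(u(T/2-r'))}
$$
otherwise. It is strictly increasing in $u$. Hence the integrand is positive for $u\neq v$, and \eqref{q} follows.

A \emph{configuration} is a vector $x$ with $x_1<\dots<x_N$ and $x_N-x_1<T$. Its \emph{gaps} are $g_i=x_{i+1}-x_i$ $(1\leq i\leq N-1)$. Its energy and the force on its $i$th point are
$$
E(x)=\sum_{i<j}f(x_j-x_i),\qquad
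\phi_i(x)=-\frac{\partial E}{\partial x_i}=\sum_{j<i}F(x_i-x_j)-\sum_{j>i}F(x_j-x_i).
$$
Since $\omega>0$, the energy is a strictly convex function of the gaps. Write
$$
i'=N+1-i,\qquad \xi_i=\frac{2i-N-1}{N-1},\qquad J=\Big\{i:\ \frac{N+1}{2}<i<N\Big\}.
$$
Thus $a\xi$ is the equally spaced configuration with endpoints $\pm a$, and $J$ is not empty. We call $x$ \emph{symmetric} if $x_{i'}=-x_i$ for all $i$; in that case $\phi_{i'}=-\phi_i$. When $T<\infty$, we denote by $p$ the symmetric configuration with all gaps equal to $T/N$. By \eqref{short} and $F(T-r)=-F(r)$,
\begin{equation}\label{polygon}
p_N>a,\qquad \phi_i(p)=\sum_{j=1}^{N-1}F(jT/N)=0\quad(1\leq i\leq N).
\end{equation}

Putting $f(0)=f(0+)\in(-\infty,\infty]$, we extend $E$ continuously, with values in $(-\infty,\infty]$, to
$$
\Sigma=\{x:\ -a\leq x_1\leq\dots\leq x_N\leq a\}.
$$
The next statement is a standard consequence of convexity (cf. \cite[Chapter 2]{BHS}).

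\begin{proposition}\label{exist}
Let $f$ be admissible.
\begin{itemize}
\item[(i)] On every compact convex subset of $\Sigma$ containing $a\xi$, the energy attains its minimum, and every minimizer has positive gaps.
\item[(ii)] The minimizer on $\Sigma$ is unique and symmetric. It is the only configuration with $x_1=-a$, $x_N=a$ and $\phi_2=\dots=\phi_{N-1}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
A minimizer $x$ exists by compactness and has finite energy. Suppose that two of its points coincide. In the derivative of $E((1-\epsilon)x+\epsilon a\xi)$ with respect to $\epsilon$, the terms coming from coincident pairs tend to $-\infty$ as $\epsilon\to0+$, and the other terms stay bounded. This contradicts minimality and proves (i).

Let $x$ minimize $E$ on $\Sigma$, and suppose that $x_N-x_1<2a$. A translate of $x$ is then an interior minimizer, so all the $\phi_i$ vanish. If $T=\infty$, this is impossible because $\phi_N>0$. If $T<\infty$, strict convexity and \eqref{polygon} force $x$ to have the gaps of $p$, contrary to \eqref{short}. Hence $x_1=-a$ and $x_N=a$. The rest of (ii) follows from strict convexity and the invariance of $E$ under reflection.
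\end{proof}

We call the minimizer on $\Sigma$ the \emph{optimal configuration} for $f$. The following comparison principle is a nonlinear form of an argument of Stieltjes (see \cite{St} and \cite[Section 6.22]{Sz}).

\begin{proposition}\label{compare}
Let $f$ be admissible. Let $x$ and $y$ be symmetric configurations such that $x_N\leq y_N$ and $\phi_i(x)\geq\phi_i(y)$ for all $i\in J$. Then either $x=y$, or $x_i<y_i$ for all $i\in J$.
\end{proposition}

\begin{proof}
Put $z=x-y$, choose $i\in J$ with $z_i=\max_{j\in J}z_j$, and suppose that $z_i\geq0$. We must show that $z=0$. We have
$$
0\geq\phi_i(y)-\phi_i(x)=\sum_{j\neq i}w_{ij}(z_i-z_j),\qquad
w_{ij}=\int_0^1\omega\big(|y_i-y_j+\tau(z_i-z_j)|\big)\dd\tau>0 .
$$
If $b,b'\in(0,T/2)$ are distinct, then $|b-b'|<\min\{b+b',\,T-b-b'\}$, and so $\omega(|b-b'|)>\omega(b+b')$. Therefore $w_{ij}>w_{ij'}$ for $j\in J\cup\{N\}$, $j\neq i$. Grouping $j$ with $j'$ and using $z_{j'}=-z_j$, we obtain
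$$
0\geq\sum_{j\in J\cup\{N\},\ j\neq i}(w_{ij}-w_{ij'})(z_i-z_j)+Wz_i .
$$
Here $W=2\sum_{j\in J\cup\{N\}}w_{ij'}$, with $w_{i,(N+1)/2}$ added if $N$ is odd. Since $z_N\leq0\leq z_i$, every term on the right is nonnegative, so every term vanishes. Thus $z_j=z_i=0$ for all $j\in J\cup\{N\}$.
\end{proof}

\section{Main results}\label{main}

Let $\mathcal C$ be the set of symmetric $x\in\Sigma$ such that
$$
x_N=a,\qquad g_i\leq T/N\quad(1\leq i\leq N-1),\qquad g_{c-1}\geq g_c\quad(c\in J).
$$
It is compact and convex, and it contains $a\xi$. For $x\in\mathcal C$, the gap $g_i$ is a nonincreasing function of $|i-N/2|$. Both theorems of this section rest on the following proposition.

\begin{proposition}\label{key}
Let $f$ be admissible, and let $x\in\mathcal C$ have positive gaps.
\begin{itemize}
\item[(i)] $\phi_N(x)>0$.
\item[(ii)] If $c\in J$ and $g_{c-1}=g_c$, then there is $\lambda>2$ such that
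$$
\phi_{c-1}(x)+\phi_{c+1}(x)<\lambda\,\phi_c(x).
$$
\item[(iii)] Let $\tilde f$ be another admissible kernel, with second derivative $\tilde\omega$ and forces $\tilde\phi_i$. If $\tilde\omega/\omega$ is strictly decreasing on $(0,T/2)$, then for each $c\in J$ there is $\lambda>0$ such that
$$
\tilde\phi_c(x)<\lambda\,\phi_c(x).
$$
\end{itemize}
\end{proposition}

\begin{proof}
Fix $c\in J\cup\{N\}$ and put $K=N-c$, so that $K+1\leq c-1$. The distances from $x_c$ to the points on its left and on its right are
$$
\ell_j=x_c-x_{c-j}\quad(1\leq j\leq c-1),\qquad d_j=x_{c+j}-x_c\quad(1\leq j\leq K).
$$
Note that $d_j<a<T/2$. For $0<r<T/2$ define
$$
D(r)=\#\{j:\ell_j\leq r\}-\#\{j:d_j\leq r\}-\#\{j:T-\ell_j\leq r\}.
$$
This bounded step function does not depend on the kernel. For $0<\ell<T$, the properties of $F$ give
\begin{equation}\label{layer}
F(\ell)=\int_0^{T/2}\big(\mathbf 1_{\{\ell\leq r\}}-\mathbf 1_{\{T-\ell\leq r\}}\big)\,\omega(r)\dd r .
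\end{equation}
Consequently,
\begin{equation}\label{force}
\phi_c(x)=\int_0^{T/2}D(r)\,\omega(r)\dd r .
\end{equation}

Set $\rho=\ell_{K+1}$. We claim that $\rho<T/2$ and that
\begin{equation}\label{sign}
D\leq0\ \text{ on }(0,\rho),\qquad D\geq0\ \text{ on }[\rho,T/2),\qquad D=1\ \text{ just to the right of }\rho .
\end{equation}
The smallest gap is $g_1$, so $g_1\leq2a/(N-1)<T/N$. All gaps are at most $T/N$, and $g_1$ is one of the gaps that make up $\ell_{c-1}$. Since $(K+1)+(c-1)=N$, it follows that
\begin{equation}\label{nowrap}
2\rho\leq\rho+\ell_{c-1}<T .
\end{equation}
Thus $\rho<T/2$, and the third term in $D(r)$ vanishes for $r\leq\rho$ and slightly beyond.

For $0\leq i<K$, the index $c+i$ is farther from $N/2$ than $c-1-i$ is. Hence $g_{c+i}\leq g_{c-1-i}$, and summing gives
$$
d_j\leq\ell_j\qquad(1\leq j\leq K).
$$
If $\ell_j\leq r<\rho$, then $j\leq K$ and $d_j\leq r$. So $D\leq0$ on $(0,\rho)$. Just to the right of $\rho$, the three counts in $D$ are $K+1$, $K$ and $0$, so $D=1$ there.

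Now let $\rho\leq r<T/2$. Then $D(r)=m-K-m'$, where
$$
m=\#\{j:\ell_j\leq r\}\geq K+1,\qquad m'=\#\{j:\ell_j\geq T-r\}.
$$
If $m'=0$, then $D(r)\geq1$. If $m'\geq1$, then $T<\infty$ and $\ell_{c-m'}\geq T-r>r$. In particular $\ell_{m+1}$ exists and exceeds $r$, so that
$$
T<\ell_{m+1}+\ell_{c-m'}\leq(m+1+c-m')\,\frac TN .
$$
Hence $m-m'\geq N-c=K$, that is, $D(r)\geq0$. This proves \eqref{sign}.

If $c=N$, then $K=0$, and \eqref{nowrap} shows that $D=0$ on $(0,\rho)$. So (i) follows from \eqref{force} and \eqref{sign}.

To prove (iii), put $q=\tilde\omega/\omega$ and $\lambda=q(\rho)$. Applying \eqref{force} to both kernels, we get
$$
\tilde\phi_c(x)-\lambda\,\phi_c(x)=\int_0^{T/2}D(r)\big(q(r)-q(\rho)\big)\,\omega(r)\dd r .
$$
By \eqref{sign}, the integrand is nonpositive everywhere and negative just to the right of $\rho$.

To prove (ii), write $g=g_{c-1}=g_c$ and $G(r)=F(r-g)+F(r+g)$. The points $x_{c-1},x_c,x_{c+1}$ contribute $-F(g)-F(2g)$ to $\phi_{c-1}$ and $F(g)+F(2g)$ to $\phi_{c+1}$. Therefore
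$$
\phi_{c-1}(x)+\phi_{c+1}(x)=\sum_{j=2}^{c-1}G(\ell_j)-\sum_{j=2}^{K}G(d_j).
$$
All the arguments of $G$ here lie in $(g,T-g)$, because $\ell_j+g$ and $d_j+g$ are distances between points of $x$. The function $G$ tends to $0$ at $T/2$, satisfies $G(T-r)=-G(r)$ if $T<\infty$, and has derivative $-q_g\omega$. Hence, for $g<\ell<T-g$, formula \eqref{layer} holds with $G$ and $q_g\omega$ in place of $F$ and $\omega$, the integral being taken over $(g,T/2)$. Since $\ell_1=d_1=g$, the terms with $j=1$ cancel in $D$, and $D=0$ on $(0,g]$. Also $\rho\geq\ell_2>g$. With $\lambda=q_g(\rho)$ we thus obtain
$$
\phi_{c-1}(x)+\phi_{c+1}(x)-\lambda\,\phi_c(x)=\int_g^{T/2}D(r)\big(q_g(r)-q_g(\rho)\big)\,\omega(r)\dd r .
$$
By \eqref{q} and \eqref{sign}, we have $\lambda>2$ and the integral is negative.
\end{proof}

Our first theorem is the analogue of Sturm's convexity theorem.

\begin{theorem}\label{sturm}
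Let $f$ be admissible. The gaps of the optimal configuration satisfy $g_i=g_{N-i}$ and
$$
g_1<g_2<\dots<g_{\lfloor N/2\rfloor}<T/N .
$$
\end{theorem}

\begin{proof}
Let $x$ minimize $E$ on $\mathcal C$, and write $\phi_i=\phi_i(x)$. By Proposition \ref{exist}(i), the gaps of $x$ are positive. We shall show that $x$ is the optimal configuration.

We first prove that
\begin{equation}\label{sub}
\phi_i\geq0\qquad(i\in J).
\end{equation}
Suppose not, and choose $c\in J$ with $\phi_c=\min_{i\in J}\phi_i<0$.

Assume that $g_{c-1}>g_c$. Replace $x_c$ by $x_c-\epsilon$ and $x_{c'}$ by $x_{c'}+\epsilon$. This shortens $g_{c-1}$, lengthens $g_c$, and does not change the other gaps with index at least $N/2$. For small $\epsilon>0$ the new configuration therefore belongs to $\mathcal C$. Its energy is $E(x)+2\epsilon\phi_c+o(\epsilon)<E(x)$, which is impossible.

So $g_{c-1}=g_c$, and Proposition \ref{key}(ii) gives
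$$
\phi_{c-1}+\phi_{c+1}<\lambda\phi_c<2\phi_c .
$$
However, $\phi_{c+1}\geq\phi_c$, by the choice of $c$ if $c+1\in J$, and by Proposition \ref{key}(i) if $c+1=N$. Likewise $\phi_{c-1}\geq\phi_c$: if $c-1\notin J$, then symmetry gives $\phi_{c-1}=0$ for odd $N$ and $\phi_{c-1}=-\phi_c$ for even $N$. This contradiction proves \eqref{sub}.

Next, all gaps are strictly less than $T/N$. Only the case $T<\infty$ needs proof. By \eqref{sub}, \eqref{polygon} and Proposition \ref{compare}, we have $x_i<p_i$ for all $i\in J$. For the smallest $i\in J$, this says that the largest gap of $x$ is less than $T/N$.

Now put $h_i=\xi_i-\xi_i^3$. Then $h_{i'}=-h_i$ and $h_N=0$, while
$$
h_c>0,\qquad h_{c+1}-2h_c+h_{c-1}<0\qquad(c\in J).
$$
Since all gaps of $x$ lie in $(0,T/N)$, it follows that $x+\epsilon h\in\mathcal C$ for small $\epsilon>0$. Thus
$$
0\leq\frac{\mathrm d}{\mathrm d\epsilon}E(x+\epsilon h)\Big|_{\epsilon=0}=-2\sum_{i\in J}\phi_ih_i .
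$$
Together with \eqref{sub}, this gives $\phi_i=0$ for $i\in J$, and by symmetry for $2\leq i\leq N-1$. By Proposition \ref{exist}(ii), $x$ is the optimal configuration.

Finally, if $g_{c-1}=g_c$ for some $c\in J$, then Proposition \ref{key}(ii) gives $\phi_{c-1}+\phi_{c+1}<0$. But $\phi_{c-1}=0$, and $\phi_{c+1}$ is either $0$ or $\phi_N>0$. Hence $g_{c-1}>g_c$ for all $c\in J$, and symmetry completes the proof.
\end{proof}

\begin{obs}
Convexity of the kernel, or even of both the kernel and the force, is not enough for Theorem \ref{sturm}. Take $f(r)=\frac12\max\{13-r,0\}^2$ and the points $0,4,10,15,21,25$ in $[0,25]$. The force on the point $4$ is $9-(7+2)=0$, and the force on the point $10$ is $(7+3)-(8+2)=0$. The configuration is symmetric about its midpoint and its extreme points are pushed outwards, so it minimizes the convex energy. Its gaps are $4,6,5,6,4$.
\end{obs}

Our second theorem is the analogue of Markov's theorem. We state it first as a comparison between two kernels (cf. \cite[Theorem 6.12.2]{Sz}).

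\begin{theorem}\label{markov}
Let $f$ and $\tilde f$ be admissible kernels, with optimal configurations $x$ and $\tilde x$. If $\tilde f''/f''$ is strictly decreasing on $(0,T/2)$, then
$$
a\xi_i<\tilde x_i<x_i\qquad(i\in J).
$$
\end{theorem}

\begin{proof}
By Theorem \ref{sturm}, $x\in\mathcal C$. For $c\in J$ we have $\phi_c(x)=0$, so Proposition \ref{key}(iii) gives
$$
\tilde\phi_c(x)<0=\tilde\phi_c(\tilde x).
$$
In particular $\tilde x\neq x$. Proposition \ref{compare}, applied to the kernel $\tilde f$ and the pair $(\tilde x,x)$, yields $\tilde x_i<x_i$ for all $i\in J$.

By Theorem \ref{sturm} again, $2\tilde x_i$ is the sum of the $2i-N-1$ largest gaps of $\tilde x$. The $N-1$ gaps have sum $2a$ and are not all equal, so $\tilde x_i>a\xi_i$.
\end{proof}

\begin{coro}\label{param}
Let $f(\cdot\,;t)$ be admissible for each $t$ in a real interval, and suppose that $\omega(r;t)$ is differentiable with respect to $t$. If, for each $t$,
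\begin{equation}\label{logder}
\frac{1}{\omega(r;t)}\,\frac{\partial\omega}{\partial t}(r;t)
\end{equation}
is strictly decreasing in $r$ on $(0,T/2)$, then the optimal points $x_i(t)$, $i\in J$, are strictly decreasing in $t$.
\end{coro}

\begin{proof}
For $r<r'$, the function $t\mapsto\log\omega(r;t)-\log\omega(r';t)$ has a positive derivative. Hence $\omega(\cdot\,;t_2)/\omega(\cdot\,;t_1)$ is strictly decreasing whenever $t_1<t_2$, and Theorem \ref{markov} applies.
\end{proof}

The two theorems together also order the gaps.

\begin{coro}\label{major}
Under the hypotheses of Theorem \ref{markov}, for each $1\leq m\leq N-2$ the sum of the $m$ largest gaps is strictly smaller for $\tilde x$ than for $x$. In particular, the largest gap of $\tilde x$ is smaller than that of $x$, and its smallest gap is larger.
\end{coro}

\begin{proof}
By Theorem \ref{sturm}, this sum equals $x_{\lfloor(N+m+1)/2\rfloor}+x_{\lceil(N+m+1)/2\rceil}$, and similarly for $\tilde x$. At least one of the two indices is in $J$. An index not in $J$ is $(N+1)/2$ or $N$, where $x$ and $\tilde x$ agree. Now apply Theorem \ref{markov}. The last assertion is given by $m=1$ and $m=N-2$.
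\end{proof}

\section{Examples}\label{examples}

We now apply the results of Section \ref{main} to three families of kernels. In each case we only have to exhibit $\nu$ and compute \eqref{logder}.

\subsection{Riesz kernels on an interval}
Let $T=\infty$, $a=1$ and $s>-1$. For the kernel \eqref{riesz} we have $F(r)=r^{-s-1}$ and
$$
\omega(r;s)=(s+1)\,r^{-s-2}=\frac{1}{\Gamma(s+1)}\int_0^\infty e^{-ur}u^{s+1}\dd u,
$$
so $f_s$ is admissible. Moreover,
$$
\frac1\omega\,\frac{\partial\omega}{\partial s}=\frac1{s+1}-\log r
$$
is strictly decreasing in $r$. This answers the questions of the Introduction.

\begin{theorem}\label{interval}
Let $N\geq4$ and $s>-1$. The gaps between the $N$ points of minimal Riesz $s$-energy on $[-1,1]$ satisfy $g_i=g_{N-i}$ and $g_1<\dots<g_{\lfloor N/2\rfloor}$. As $s$ increases on $(-1,\infty)$, each point in $(0,1)$ strictly decreases, the smallest gap strictly increases, and the largest gap strictly decreases.
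\end{theorem}

The range of $s$ cannot be enlarged, since for $s\leq-1$ several points coalesce at the endpoints.

Theorem \ref{interval} transfers classical bounds from $s=0$ to every $s\geq0$. The positive zeros of the ultraspherical polynomial $C_{N-2}^{(\lambda)}$ decrease with $\lambda$ (see \cite[Section 6.21]{Sz}). They are the points $x_i(0)$ for $\lambda=3/2$, and the points $\sin(\pi\xi_i/2)$ for $\lambda=1$, where $i\in J$. Hence, for all $s\geq0$,
\begin{equation}\label{bounds}
\xi_i<x_i(s)<\sin\frac{\pi\xi_i}{2}\quad(i\in J),\qquad \max_i g_i<\frac{\pi}{N-1}.
\end{equation}
The bound on the gaps is obtained by taking the smallest $i\in J$.

The monotonicity of the gaps also turns the limit distribution into an asymptotic formula for each individual gap. For fixed $s\geq0$, the measures $N^{-1}\sum_i\delta_{x_i(s)}$ converge weakly to a probability density $\sigma_s$ on $(-1,1)$. This density is proportional to $(1-x^2)^{(s-1)/2}$ if $s<1$, and it equals $1/2$ if $s\geq1$ (see \cite{BHS,La,MMRS}).

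\begin{coro}
Fix $s\geq0$. If $i=i(N)$ and $x_i(s)\to z\in(-1,1)$ as $N\to\infty$, then $Ng_i\to1/\sigma_s(z)$.
\end{coro}

\begin{proof}
Let $X:[0,1]\to[-1,1]$ be the inverse of the distribution function of $\sigma_s$. Weak convergence gives $x_j-X(j/N)\to0$ uniformly in $j$. So $i/N\to\tau$, where $X(\tau)=z$ and $X'(\tau)=1/\sigma_s(z)$. Take a small $\epsilon>0$ and put $m=\lfloor\epsilon N\rfloor$. If $z>0$, then for large $N$ Theorem \ref{interval} gives
$$
\frac{x_{i+m}-x_i}{m}\leq g_i\leq\frac{x_i-x_{i-m}}{m}.
$$
Multiplying by $N$, and letting first $N\to\infty$ and then $\epsilon\to0$, we obtain the claim. The case $z<0$ is symmetric.

Let $z=0$ and $c=\lceil N/2\rceil$, so that $g_c$ is the largest gap. We compare the forces at its two ends, an idea used for infinite configurations in \cite{GK}. With $F$ extended as an odd function, the equation $\phi_c=\phi_{c+1}$ reads
$$
\sum_{1\leq j\leq N-1,\ j\neq c}\big(F(x_c-x_j)-F(x_{c+1}-x_{j+1})\big)=F(1+x_{c+1})+F(1-x_c).
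$$
The right side is at most $2$, since $x_c\leq0\leq x_{c+1}$. By the mean value theorem, the $j$th term on the left is at least $(g_c-g_j)\,\omega(|c-j|\,g_c)\geq0$. Keeping only the terms with $c+m<j\leq c+2m$, we get
$$
m\,(g_c-g_{c+m})\,\omega(2mg_c)\leq2 .
$$
By \eqref{bounds},
$$
\limsup_{N\to\infty}N(g_c-g_{c+m})\leq\frac{2(2\pi)^{s+2}}{s+1}\,\epsilon^{s+1}.
$$
For large $N$ we have $g_{c+m}\leq g_i\leq g_c$, and $Ng_{c+m}\to X'(1/2+\epsilon)$ by the first part of the proof. It remains to let $\epsilon\to0$.
\end{proof}

\subsection{Riesz kernels on a circular arc}
Consider $N$ points on the arc $\{e^{\mathrm i\theta}:|\theta|\leq a\}$, with the energy computed from Euclidean distances, and let $s\geq0$. If $a\geq\pi(1-1/N)$, the arc contains a regular $N$-gon, which is optimal even on the whole circle (see \cite[Chapter 2]{BHS}). The remaining case is exactly \eqref{short} with $T=2\pi$. The kernel is $f(r)=f_s(2\sin(r/2))$, for which
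$$
F(r)=\frac{\cos(r/2)}{(2\sin(r/2))^{s+1}},\qquad
\omega(r;s)=\frac{1+s\cos^2(r/2)}{(2\sin(r/2))^{s+2}} .
$$
For $s>0$ and $0<r<2\pi$ we have (see \cite[(5.13.2)]{NIST})
$$
\frac{1}{(2\sin(r/2))^{s}}=\frac{1}{2\pi\Gamma(s)}\int_{-\infty}^{\infty}\big|\Gamma(s/2+\mathrm iu)\big|^2e^{(\pi-r)u}\dd u .
$$
Dividing by $s$ and differentiating twice, we see that \eqref{adm} holds with
$$
\mathrm d\nu(u)=\frac{u^2e^{\pi u}\,|\Gamma(s/2+\mathrm iu)|^2}{2\pi\Gamma(s+1)}\dd u .
$$
For $s=0$ it holds with $\mathrm d\nu(u)=u(1-e^{-2\pi u})^{-1}\dd u$, because $\omega(r;0)=\sum_{j\in\mathbb Z}(r+2\pi j)^{-2}$. Finally,
$$
\frac1\omega\,\frac{\partial\omega}{\partial s}=\frac{\cos^2(r/2)}{1+s\cos^2(r/2)}-\log\big(2\sin(r/2)\big)
$$
is strictly decreasing on $(0,\pi)$. We have proved the following result.

\begin{theorem}
Let $N\geq4$, $0<a<\pi(1-1/N)$ and $s\geq0$. The angular gaps between the $N$ points of minimal Riesz $s$-energy on $\{e^{\mathrm i\theta}:|\theta|\leq a\}$ satisfy $g_i=g_{N-i}$ and $g_1<\dots<g_{\lfloor N/2\rfloor}<2\pi/N$. As $s$ increases on $[0,\infty)$, each point with argument in $(0,a)$ moves strictly clockwise, the smallest gap strictly increases, and the largest gap strictly decreases.
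\end{theorem}

This includes arcs longer than a semicircle, where the points near one end are also pushed back by those near the other end. We do not treat arcs with $-1<s<0$.

\subsection{Screened Coulomb kernels}
Let $T=\infty$ and $f(r;\kappa)=e^{-\kappa r}/r$ with $\kappa>0$. Then
$$
\omega(r;\kappa)=\int_\kappa^\infty e^{-ur}u^2\dd u,\qquad
\frac1\omega\,\frac{\partial\omega}{\partial\kappa}=-\frac{\kappa^2}{\kappa^2r^{-1}+2\kappa r^{-2}+2r^{-3}} .
$$
The kernel is admissible, and the last function is strictly decreasing in $r$. By Theorem \ref{sturm}, the gaps between $N$ screened charges in equilibrium on a segment decrease strictly towards its ends. By Corollaries \ref{param} and \ref{major}, stronger screening moves every charge not at the midpoint or at an end strictly towards the midpoint, and strictly reduces the ratio of the largest gap to the smallest.

\end{document}
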